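# Mirror Neutrino Dark Matter with a Calculable Abundance

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the weak scale of a mirror world is $v'=\zeta v$, its neutrinos are about $\zeta^2$ times heavier than ours and can be warm dark matter. Their abundance has so far been adjusted through a free temperature ratio of the two worlds. We show that this ratio can instead be derived from $\zeta$. Let inflation leave equal amounts of a TeV pseudoscalar and its mirror partner, with decays that require one Higgs insertion. The mirror partner then decays about $\zeta^2$ times faster, and its products are diluted by the later visible decay. We obtain two-sided analytic bounds on the final entropy ratio. In a finite window of the new mass and coupling they give $S'/S\simeq1.5/\zeta$ and $\Omega'_\nu/\Omega_\nu\simeq0.36\,\zeta$. For the minimal neutrino spectrum, the observed dark matter density then fixes $\zeta\approx500$ and a heaviest mirror neutrino mass of 16 keV, within a factor of about two. These neutrinos are cold enough for the Lyman-$\alpha$ forest, and $\Delta N_\nu\approx0.004$. Planck scale mixing gives an X-ray line near 8 keV, close to present sensitivity.

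## 1. Puzzles of Mirror Neutrino Dark Matter

Berezhiani, Dolgov and Mohapatra [1–3] proposed that dark matter consists of keV neutrinos of a mirror world with broken parity. Such a candidate now has to meet four requirements.

A. *Abundance.* The dark matter density is $\Omega_{\rm DM}h^2=0.120$ [4]. Oscillation data give $\sum m_\nu\ge0.059$ eV [5], and $\Omega_\nu h^2=\sum m_\nu/94$ eV. For the minimal spectrum, therefore, $\Omega_{\rm DM}/\Omega_\nu=191$.

B. *Warmness.* The Lyman-$\alpha$ forest excludes a thermal relic lighter than 5.7 keV [6]. A warm admixture of mass 2 keV can make up at most 35% of the matter, and one of mass 4 keV at most 67% [7].

C. *Extra radiation.* Mirror photons and neutrinos must contribute $\Delta N_\nu\lesssim0.3$ [4].

D. *X-ray lines.* Mixing with ordinary neutrinos causes radiative decays, which NuSTAR strongly constrains for masses of 6–40 keV [8].

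The value $\zeta\sim30$ favoured in [1] now gives a mass of only about 45 eV, which fails B. One can raise $\zeta$, but the abundance then has to be restored by choosing the temperature ratio $T'/T$. In [1] this ratio is set by independent couplings of a parity-odd inflaton. There are thus two unknowns and one condition, and the dark matter mass is not predicted.

Unequal temperatures go back to [9], and several later mechanisms produce them. In [10, 11] a particle shared by the two worlds decays with a mirror branching ratio of order $\zeta^{-2}$. This solves C but, as we shall see, cannot solve A. In two-inflaton models the world that reheats last dominates, with the delay set by initial conditions [12] or by a parity-violating inflaton potential [11]. Other mechanisms use inflationary fluctuations or inverse symmetry breaking [13], or a supercooled electroweak transition [3]. Dilution of keV relics by a late decay is also well known [14]. It has been applied to right-handed twin neutrinos, with explicit parity breaking [15]. In these dark matter models the dilution factor is a free parameter.

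We borrow from [11, 12] the idea that the last world to reheat dominates. What is new is that the delay comes from $v'\neq v$ itself, while the inflaton mass, coupling and initial state all respect parity. The temperature ratio is then no longer an independent parameter, and A determines the mass. We know of no earlier model in which the mirror neutrino abundance is fixed in this way.

## 2. A Long-Lived Scalar in the Visible World

Add to the standard model a real pseudoscalar $X$ of mass $m_X$, with the interaction

$$
\mathcal L=-\frac{iX}{F}\,\bar l_e\,\phi\,e+{\rm h.c.}\tag{1}
$$

Here $l_e$ is the electron doublet, $e$ is the right-handed electron, and $\langle\phi\rangle=v=174$ GeV. We shall need $m_X\sim1$ TeV and $F$ of a few times $10^{12}$ GeV.

The operator (1) is invariant under $X\to-X$, $e\to-e$. This symmetry is broken only by the electron Yukawa coupling $y_e\simeq3\times10^{-6}$. Loop-induced decays of $X$ into gauge bosons, Higgs bosons or other fermions therefore have amplitudes proportional to $y_e$. Mixing of $X$ with the Higgs boson is also forbidden by CP, up to negligible CKM effects. It is thus consistent to keep (1) as the only source of decay.

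Replacing $\phi$ by its vacuum value gives

$$
\Gamma_2=\Gamma(X\to e^+e^-)=\frac{v^2m_X}{8\pi F^2}.
$$

The doublet can also be emitted, as a Higgs boson or a longitudinal $W$ or $Z$. Let $q^2$ be the invariant mass squared of the lepton pair. The squared amplitude is proportional to $q^2$, and there are two isospin components. Neglecting the boson masses,

$$
\frac{\Gamma_3}{\Gamma_2}=\frac{2}{16\pi^2v^2}\int_0^{m_X^2}dq^2\left(1-\frac{q^2}{m_X^2}\right)\frac{q^2}{m_X^2}=\frac{m_X^2}{48\pi^2v^2}.
$$

The total width is therefore

$$
\Gamma=\frac{v^2m_X}{8\pi F^2}\,(1+\delta),\qquad \delta\simeq\left(\frac{m_X}{3.8\ {\rm TeV}}\right)^2.\tag{2}
$$

For $m_X\le2$ TeV we have $\delta\le0.28$, so the width is essentially proportional to $v^2$.

## 3. Adding the Mirror World

Now duplicate all fields, including $X$, and impose the exchange parity $P$. As in [1], we assume that $P$ breaking enters only through the Higgs mass terms, giving $v'=\zeta v$. We also assume that the Higgs portal and photon kinetic mixing are negligible. The field $X'$ has the same $m_X$ and $F$ as $X$.

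We shall find $\zeta\approx500$. The mirror electron then weighs about 0.27 GeV, so $X'\to e'^+e'^-$ is open. The mirror $W$, $Z$ and Higgs bosons weigh tens of TeV and cannot be emitted. Hence

$$
\Gamma'=\frac{v'^2m_X}{8\pi F^2},\qquad \frac{\Gamma'}{\Gamma}=\frac{\zeta^2}{1+\delta}.\tag{3}
$$

We have dropped radiative corrections, which change $(\Gamma'/\Gamma)^{1/2}$ by a few per cent.

Neutrino masses come from the operator $(l\phi)^2$ and its mirror copy. Its coefficient runs with anomalous dimension $(6y_t^2-3g_2^2+4\lambda)/16\pi^2$, where $\lambda$ multiplies $|\phi|^4$ [16]. Between $v$ and $v'$ the average values are $y_t^2\simeq0.64$, $g_2^2\simeq0.40$ and $\lambda\simeq0.085$. With $\ln\zeta\simeq6.3$ this gives

$$
m'_i=k\,\zeta^2m_i,\qquad k\simeq1.13.\tag{4}
$$

Unless stated otherwise we take the minimal spectrum, $m_1\simeq0$, $m_2=0.0087$ eV and $m_3=0.050$ eV.

We also keep the Planck scale operators of [1, 2]:

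$$
\frac{\alpha_{ij}}{M_{Pl}}\big[(l_i\phi)(l_j\phi)+(l'_i\phi')(l'_j\phi')\big]+\frac{\beta_{ij}}{M_{Pl}}(l_i\phi)(l'_j\phi')+{\rm h.c.}\tag{5}
$$

The last term mixes the two kinds of neutrinos through masses $\beta_{ij}\zeta\mathring m$, where $\mathring m=v^2/M_{Pl}=2.5\times10^{-6}$ eV.

For the thermal history we need the lighter mirror states. The $u'$ and $d'$ masses are 1–2 GeV. Further, $m'_s\approx30$ GeV, $m'_\mu\approx55$ GeV and $m'_c\approx300$ GeV. One-loop matching at the three heavy quark thresholds gives a confinement scale $\Lambda'\approx\zeta^{2/9}\Lambda\approx1.5$ GeV.

## 4. Symmetric Inflation and Asymmetric Reheating

We assume that, well before $t=1/\Gamma'$, the universe is dominated by nonrelativistic $X$ and $X'$ in a parity-symmetric state. Their initial energies per comoving volume then have a common value $E$.

Such a state can arise if $X$ and $X'$ are themselves the inflatons. As an example, take

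$$
\mathcal V=V(X)+V(X')+\kappa\,(X^2-X'^2)^2,
$$

where $V$ is even, with its minimum at zero and a flat hilltop at $|X|=f$. For $\kappa\gg m_X^2/M_{Pl}^2$ the line $X=X'$ is a steep valley during inflation, so there is effectively one inflaton and $P$ is respected. The coupling $\kappa$ exchanges energy at a rate of at most about $\kappa X^2/m_X$. At the time of $X'$ decay this is negligible if $\kappa\ll m_X^3/(\Gamma'M_{Pl}^2)$. The two conditions leave roughly $10^{-32}\ll\kappa\ll10^{-15}$. For axion-like hilltops the CMB normalization gives $m_X\sim10^{-6}f$ [17], so that $f\ll F$. This example is only an illustration, and nothing below depends on it.

Let us now compute the final entropies. Each field decays exponentially into the plasma of its own world. The visible world crosses the QCD transition during this process, so we allow any equation of state with $0\le p\le\rho/3$. We set $a(0)=0$, since the initial scale factor is negligible.

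The comoving entropy $S=(2\pi^2/45)\,g\,T^3a^3$ obeys

$$
T\,dS=d(\rho a^3)+p\,d(a^3)=\Gamma Ee^{-\Gamma t}dt.
$$

Eliminating $T$ and integrating gives the formula of Scherrer and Turner [18]:

$$
S^{4/3}=\frac43\left(\frac{2\pi^2g_R}{45}\right)^{1/3}E\,\langle a\rangle,\qquad \langle a\rangle=\int_0^\infty\Gamma e^{-\Gamma t}a(t)\,dt.\tag{6}
$$

Here $g_R^{1/3}$ is the average of $g^{1/3}$ with the weight $e^{-\Gamma t}a(t)$. The same formula holds for $S'$, with $g'_R$ and with the average $\langle a\rangle'$ taken using $\Gamma'$. Therefore

$$
\frac{S'}{S}=\left(\frac{g'_R}{g_R}\right)^{1/4}\left(\frac{\langle a\rangle'}{\langle a\rangle}\right)^{3/4}.\tag{7}
$$

It remains to control $a(t)$, which depends on both decays. Let $U(t)=(\rho_X+\rho)a^3/E$ be the comoving energy of the visible world in units of $E$, and define $U'$ likewise. The Friedmann equation reads $\dot a^2=K^2(U+U')/a$, with $K^2=8\pi E/3M_{Pl}^2$. Its solution is

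$$
a(t)=a_0(t)\left[\frac1t\int_0^t\sqrt{U+U'}\,ds\right]^{2/3},\qquad a_0(t)=\left(\frac{3Kt}{2}\right)^{2/3}.\tag{8}
$$

We first bound $U$. Since $\dot U=-3Hpa^3/E\le0$, we have $U\le1$, and likewise $U'\le1$. Both are nonincreasing, so by (8) $a^{3/2}$ is a concave function of time that vanishes at $t=0$. Hence

$$
a(s)/a(t)\ge(s/t)^{2/3}\qquad(s\le t).
$$

The condition $p\le\rho/3$ gives $d(\rho a^4)/dt\ge a\,\Gamma Ee^{-\Gamma t}$. Combining these two inequalities and integrating by parts,

$$
U(t)\ge e^{-\Gamma t}+\int_0^t\Gamma e^{-\Gamma s}\left(\frac st\right)^{2/3}ds=\int_0^1e^{-\Gamma tz}\,d(z^{2/3})\ge e^{-2\Gamma t/5}.\tag{9}
$$

The last step is Jensen's inequality, with $\int_0^1z\,d(z^{2/3})=2/5$. In the same way $U'\ge e^{-2\Gamma't/5}$.

We next bound $a$. For the mirror decay use

$$
2\ge U+U'\ge2\sqrt{UU'}\ge2e^{-(\Gamma+\Gamma')t/5}.
$$

Insert this in (8) and apply Jensen's inequality to the time average:

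$$
2^{1/3}a_0\,e^{-(\Gamma+\Gamma')t/30}\le a\le2^{1/3}a_0.\tag{10}
$$

For the visible decay use instead $e^{-2\Gamma t/5}\le U+U'\le1+U'$. The same steps give

$$
a_0\,e^{-\Gamma t/15}\le a\le a_0\,(1+\overline{U'})^{1/3},\tag{11}
$$

where $\overline{U'}$ is the average of $U'$ over $[0,t]$.

The remaining integrals are elementary:

$$
\int_0^\infty\Gamma e^{-(1+x)\Gamma t}a_0\,dt=\frac{A\,\Gamma^{-2/3}}{(1+x)^{5/3}},\qquad A=1.183\,K^{2/3}.
$$

Thus (10) and (11) imply

$$
\left(\frac{31+\Gamma/\Gamma'}{30}\right)^{-5/3}\le\frac{\langle a\rangle'}{2^{1/3}A\,\Gamma'^{-2/3}}\le1,\qquad
\left(\frac{16}{15}\right)^{-5/3}\le\frac{\langle a\rangle}{A\,\Gamma^{-2/3}}\le1+\epsilon.\tag{12}
$$

Here $\epsilon$ is the mean of $\overline{U'}/3$ with the weight $e^{-\Gamma t}a_0$. As a check, for a single species the second pair of bounds puts $\langle a\rangle(\Gamma/K)^{2/3}$ between 1.06 and 1.18. The numerical value found in [18] is 1.09.

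The number $\epsilon$ measures the mirror energy left when $X$ decays. Define the mean reheating temperatures $T_R=E/S$ and $T'_R=E/S'$. Since $\rho'\le T's'$, we have $U'\le e^{-\Gamma't}+T'/T'_R$. After $X'$ has decayed, $T'/T'_R\sim(\Gamma't)^{-2/3}$. Hence $\epsilon\sim(\Gamma/\Gamma')^{2/3}$, which is below $10^{-3}$ for $\zeta\approx500$.

Inserting (12) in (7), we find for $\Gamma'\gg\Gamma$

$$
\frac{S'}{S}=C\left(\frac{g'_R}{g_R}\right)^{1/4}\left(\frac{\Gamma}{\Gamma'}\right)^{1/2},\qquad
2^{1/4}\left(\frac{30}{31}\right)^{5/4}\le C\le2^{1/4}\left(\frac{16}{15}\right)^{5/4},\tag{13}
$$

that is, $1.14\le C\le1.29$. The ratio of widths (3) now gives our main relation,

$$
\boxed{\ \frac{S'}{S}=\frac{c}{\zeta},\qquad c=C\left(\frac{g'_R}{g_R}\right)^{1/4}(1+\delta)^{1/2}\ }\tag{14}
$$

The initial density has cancelled. The coupling $F$ enters only through the numbers of degrees of freedom, and $m_X$ only through these and $\delta$.

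Equations (6) and (12) also give the mirror reheating temperature:

$$
T'_R\simeq0.44\,g_R'^{-1/4}\sqrt{\Gamma'M_{Pl}}\simeq100\ {\rm GeV}\left(\frac{\zeta}{525}\right)\left(\frac{m_X}{1.5\ {\rm TeV}}\right)^{1/2}\left(\frac{4\times10^{12}\ {\rm GeV}}{F}\right).\tag{15}
$$

We have used the vacuum widths. Inverse decays multiply $\Gamma'$ by $\tanh(m_X/4T')$, which exceeds 0.98 for $T'\le m_X/10$. We therefore require $T'_R\lesssim m_X/10$. The plasma is hotter at $\Gamma't\ll1$, but few decays occur then, and we estimate the effect on $S'$ at a few per cent.

## 5. Cosmological Implications for the Mirror Neutrinos

The mirror neutrinos are kept in equilibrium by mirror weak interactions, with $G'_F=G_F/\zeta^2$. The annihilation cross section is

$$
\sigma=\frac{2G_F'^2s}{3\pi}\sum N_c\,(g_L^2+g_R^2),
$$

where the sum over $e'$, $u'$ and $d'$ is about 1.1. With $\langle s\,v_{\rm rel}\rangle=\frac83(3.15\,T')^2$ and $n=0.091\,T'^3$, the rate is $0.56\,G_F'^2T'^5$. The undecayed $X$ has density $T'_Rs'$, so

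$$
H=1.66\sqrt{g'}\,\frac{T'^2}{M_{Pl}}\left(1+\frac{4T'_R}{3T'}\right)^{1/2}.
$$

Equating the two rates at $\zeta=525$ gives a decoupling temperature $T'_D\simeq13$–$16$ GeV for $T'_R=45$–$200$ GeV.

Decoupling should come after the $X'$ decays are complete. At late times (6) gives $T'/T'_R\simeq4\langle a\rangle'/3a$. Thus $T'=T'_R/3$ is reached at $\Gamma't\gtrsim6$, when less than 0.3% of the $X'$ remain. Our window is therefore

$$
45\ {\rm GeV}\lesssim T'_R\lesssim m_X/10,\qquad m_X\lesssim2\ {\rm TeV}.\tag{16}
$$

For $m_X=1.5$ TeV it corresponds to $F\simeq(3\text{–}9)\times10^{12}$ GeV.

Let us count the degrees of freedom at $T'_D$. The particles $\gamma'$, $\nu'$ and $e'$ give 10.75, and the gluons with $u'$ and $d'$ give 37. The partly suppressed $s'$ and $\mu'$ add about 7 and 1. The ideal gas value is thus 56. At $T'_D\approx10\Lambda'$, strong interactions lower the quark and gluon part by 10–15%, as in ordinary QCD [19]. We take $g'_D=50\pm6$. Since $T'_D\propto\zeta^{8/7}$ at fixed $T'_R$, while the masses scale as $\zeta$, this count hardly depends on $\zeta$.

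The same counting gives $g'_R\simeq56$–$66$ across the window. The visible world reheats at $T_R=T'_RS'/S\simeq0.13$–$0.6$ GeV, well before nucleosynthesis. There $g_R\simeq20$–$62$ [19]. Hence $(g'_R/g_R)^{1/4}\simeq1.0$–$1.3$, and $c$ lies between 1.14 and 1.9. We use $c=1.5$ as the central value.

In each world the neutrino number per unit entropy is inversely proportional to the number of degrees of freedom at decoupling. So $n'_\nu/n_\nu=(10.75/g'_D)\,S'/S$, and (4) and (14) give

$$
\boxed{\ \frac{\Omega'_\nu}{\Omega_\nu}=k\zeta^2\,\frac{10.75}{g'_D}\,\frac{S'}{S}=kc\,\frac{10.75}{g'_D}\,\zeta\simeq0.36\,\zeta\ }\tag{17}
$$

This replaces the overclosure inequality on $T'/T$ in [1] by an equation for $\zeta$. Setting $\Omega'_\nu=\Omega_{\rm DM}$,

$$
\zeta\simeq525\left(\frac{0.059\ {\rm eV}}{\sum m_\nu}\right)\left(\frac{g'_D}{50}\right)\left(\frac{1.5}{c}\right).\tag{18}
$$

For the minimal spectrum this means

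$$
v'\simeq90\ {\rm TeV},\qquad m'_3\simeq16\ {\rm keV},\qquad m'_2\simeq2.7\ {\rm keV}.\tag{19}
$$

Pushing $c$ and $g'_D$ to their extremes together gives $\zeta\simeq370$–$770$ and $m'_3\simeq8$–$34$ keV. Inverted ordering gives $\zeta\simeq310$ and two states near 5.5 keV.

The power of $\zeta$ in (14) is essential. For a shared decaying particle with mirror branching ratio $\zeta^{-2}$ [10, 11], eq. (6) gives $S'/S\simeq\zeta^{-3/2}$ and $\Omega'_\nu/\Omega_\nu\simeq0.25\,\zeta^{1/2}$. Requirement A would then need $\zeta\sim6\times10^5$ and $m'_3\sim20$ GeV. Such neutrinos decay through (5) in far less than the age of the universe.

We have used only A, so B, C and D are tests of the result.

Consider first the warmness. All mirror neutrinos have the same temperature. A single thermal relic with the same total density and the same velocities as $\nu'_i$ would have the mass

$$
m^{\rm eq}_i=m_i'^{\,3/4}\Big(\sum_jm'_j\Big)^{1/4}.
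$$

For (19), 85% of the dark matter has $m^{\rm eq}\simeq16$ keV and 15% has $m^{\rm eq}\simeq4.4$ keV. Both are well inside the limits in B. At the lower end of our range the values are 8 and 2.1 keV. These pass the two limits separately, although a joint analysis would be needed there. Inverted ordering gives $m^{\rm eq}\simeq6.5$ keV, close to exclusion.

The mirror photons inherit a fraction $1-5.25/g'_D$ of $S'$, and ordinary photons a fraction $5.5/10.75$ of $S$. Hence

$$
\Delta N_\nu=\frac87\left(\frac{11}{4}\right)^{4/3}\left[\frac{1-5.25/g'_D}{5.5/10.75}\,\frac{S'}{S}\right]^{4/3}\simeq0.004.\tag{20}
$$

The thermal mirror neutrinos add less than $2\times10^{-4}$.

Oscillations contribute little. Write $\beta_j^2=\sum_i|\beta_{ij}|^2$ in the mass basis. If the lightest state gets its mass from (5), then $m'_1\simeq2\alpha_{11}\zeta^2\mathring m\simeq1.4\,\alpha_{11}$ eV. For $\alpha_{11}\sim1$ it is heavier than all ordinary neutrinos, which avoids the resonance noted in [3]. The non-resonant formula of [20] is $\Delta N_\nu\lesssim m'_1\sin^22\theta_1/(4\times10^{-3}\ {\rm eV})$. With $\theta_1=\beta_1\zeta\mathring m/m'_1$ this is about $10^{-3}\beta_1^2/\alpha_{11}$, so C is satisfied. For the two keV states, $\theta m'\sim10^{-3}$ eV. Producing the dark matter by oscillations would need $\theta m'\sim0.1$ eV [21], and the yield scales as the square of this product. The correction to (17) is therefore negligible.

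The same mixing makes the dark matter visible. From (5) and the radiative width of [22],

$$
\sin^22\theta_3=\left(\frac{2\beta_3\zeta\mathring m}{m'_3}\right)^2\simeq3\times10^{-14}\,\beta_3^2\left(\frac{525}{\zeta}\right)^2,
$$

$$
\Gamma(\nu'_3\to\nu\gamma)=1.4\times10^{-22}\sin^22\theta_3\left(\frac{m'_3}{\rm keV}\right)^5{\rm s}^{-1}\simeq4\times10^{-30}\,\beta_3^2\left(\frac{\zeta}{525}\right)^8{\rm s}^{-1}.\tag{21}
$$

The line lies at $m'_3/2\simeq8$ keV. Near this mass the NuSTAR limits on $\sin^22\theta$ are of order $10^{-13}$ [8]. Thus $\beta_3\sim1$ is close to present sensitivity, and the top of our mass range probably requires $\beta_3<1$. The intensity of the line depends on the unknown $\beta_3$, but its energy does not. The decay $\nu'_3\to\nu'\gamma'$ has a GIM-suppressed rate [22], of order $10^{-34}\ {\rm s}^{-1}$ or less, and is harmless.

Mirror electrons and baryons annihilate efficiently. For the electrons, $\sigma v\simeq\pi\alpha_{\rm em}^2/m_e'^2$ is about $10^6$ times the value needed for a thermal dark matter relic. A mirror baryon number equal to ours would, however, be too large, because mirror nucleons weigh several GeV. Baryogenesis must therefore favour the visible world. Equation (3) suggests how. Any channel of $X$ decay whose partial width is independent of $v$ has a branching ratio about $\zeta^2$ times smaller in the mirror world. If such a channel generates the baryon number, with the same CP asymmetry in both worlds, then $n'_B/n_B\simeq\zeta^{-2}$. We have not constructed such a model.

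We end with the status of these results. The bounds (12) follow rigorously from the decay and expansion equations of Section 4. The widths and the degrees of freedom are leading-order estimates, and the latter dominate the factor of two in the mass. We have assumed the symmetric initial state and the window (16), and we have not explained the hierarchy $v\ll v'$. Under these assumptions, neither the temperature ratio nor the mirror weak scale remains free.
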